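\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PTime}{\textsc{Ptime}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Canonization and Isomorphism Testing Reduce to Graphs with Nilpotent Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Canonization is the standard route to a logic capturing \PTime{}.
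We show that canonization and isomorphism testing for arbitrary finite structures reduce, in deterministic polynomial time, to graphs whose automorphism group is nilpotent and is supplied with the input.
A polynomial-time complete invariant for these graphs alone would therefore yield a logic for \PTime{}.
To our knowledge, this is the first reduction from general graph isomorphism that restricts the automorphism groups.

In a first step, we prove that isomorphism testing does not become easier when both automorphism groups are known.
In a second step, we use the known group to expand a structure, uniquely up to isomorphism, until its group is nilpotent.
It follows that deciding whether the automorphism group of a graph is solvable, or whether it is nilpotent, is as hard as graph isomorphism.
\end{abstract}

\section{Introduction}

Whether some logic captures polynomial time (\PTime{}) on unordered finite structures has been open since Chandra and Harel~\cite{CH} and Gurevich~\cite{Gur88} posed the question.
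Capturing results are usually proved by canonization, because the Immerman--Vardi Theorem~\cite{Imm,Var} applies once a canonical ordered copy is available.
In particular, a polynomial-time canonization algorithm for graphs would settle the question.

Progress on canonization is often measured by the groups that can be handled.
The logic Choiceless Polynomial Time (CPT) canonizes structures whose bounded color classes are abelian~\cite{AGGP}.
Lichter and Schweitzer~\cite{LS} extended this to graphs with bounded dihedral color classes and proposed to move on to richer groups.
Since then, CPT has been shown not to capture \PTime{}~\cite{OAI}, even when witnessed symmetric choice and rank operators are added~\cite{WSCrank}.
For unrestricted algorithms, both canonization and isomorphism testing are possible in quasipolynomial time~\cite{Bab16,Bab19}, and the best bound announced for isomorphism is $n^{O(\log n/(\log\log n)^{1/6})}$~\cite{HJ}.

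This raises the question of which automorphism groups an algorithm really has to cope with.
The boldest answer would be that only the trivial group matters.
It is a long-standing open problem whether graph isomorphism reduces to deciding if a graph has a nontrivial automorphism~\cite{KST,Sch}.
Schweitzer~\cite{Sch} gave a randomized reduction of this kind for tournaments.
For general graphs we know of no earlier reduction to any restricted class of groups.
The usual completeness proofs translate isomorphisms of the inputs faithfully into isomorphisms of the outputs, so every automorphism group survives them.
Indeed, restrictions on automorphism groups have been used to rule out such functorial reductions to strongly regular graphs~\cite{Bab14}.

\subparagraph{Contribution.}
We give a reduction that leaves only nilpotent groups, that is, direct products of groups of prime power order.
Let $\cN$ be the class of graphs with nilpotent automorphism group.
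We call a structure \emph{equipped} if it comes with a generating set of its full automorphism group.
Our main result is the following.

\begin{theorem}\label{thm:main}
The following tasks can be solved in deterministic polynomial time.
\begin{enumerate}
\item Deciding isomorphism and computing automorphism groups of arbitrary finite structures, given an oracle that decides isomorphism of equipped graphs from~$\cN$.
\item Canonizing arbitrary finite structures, given an oracle for a complete invariant of equipped graphs from~$\cN$.
\end{enumerate}
The oracles are only called on correctly equipped graphs from $\cN$.
\end{theorem}

Thus graph isomorphism is in polynomial time if and only if this special case is, and the same holds for canonization.
The theorem also narrows down the search for a logic.

\begin{corollary}\label{cor:logic}
Each of the following assumptions implies that some logic captures \PTime{} on all finite structures.
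\begin{enumerate}
\item Equipped graphs from $\cN$ have a polynomial-time complete invariant.
\item Isomorphism of equipped graphs from $\cN$ is decidable in polynomial time, and some logic captures \PTime{} on $\cN$.
\end{enumerate}
\end{corollary}

Finally, we obtain a general hardness result for properties of automorphism groups.

\begin{theorem}\label{thm:properties}
Let $\cC$ be an isomorphism-closed class of finite groups that contains all nilpotent groups, omits some finite group, and is closed under subgroups or under quotients.
Then graph isomorphism is polynomial-time Turing reducible to deciding whether the automorphism group of a graph is in $\cC$.
For the class of solvable groups and for the class of nilpotent groups, the two problems are polynomial-time equivalent.
\end{theorem}

These results are reductions.
We do not obtain a logic for \PTime{} or a faster isomorphism test, and we fall short of the trivial group.
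Note that the algorithms of Luks and Babai~\cite{Luks,BL} do not solve the remaining case.
They need a coset of a well-behaved group that is known to contain all isomorphisms \emph{between} the inputs, and the two automorphism groups do not provide one.

\subparagraph{Our Technique.}
An isomorphism test is the usual tool for computing automorphism groups, so assuming that the groups are known looks circular.
Suppose we know the stabilizer of a vertex~$b$ and look for an automorphism mapping $b$ to $v$.
The standard test compares $b$ with~$v$, and the stabilizer of $v$ is unknown.
We additionally guess the vertex $u$ that is mapped to $b$ and compare the pair $(b,u)$ with the pair $(v,b)$.
Now $b$ is fixed on both sides, so both groups are subgroups of the group we already know.

Once the group is known, we can break symmetries without losing isomorphisms, provided that all our options are equivalent under automorphisms.
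Sylow's theorem supplies such options.
We add a relation describing the orbits on pairs of a Sylow subgroup that is not normal.
This shrinks the automorphism group exactly to the normalizer of that subgroup.
The process ends when all Sylow subgroups are normal, which means that the group is nilpotent.

\subparagraph{Related Work.}
The closest earlier result is the reduction for tournaments~\cite{Sch}.
It reaches the trivial group, but it is randomized and relies on the solvability of automorphism groups of tournaments.
Computing automorphism groups along a stabilizer chain goes back to Mathon~\cite{Mat}.
Ascending the chain so that every query keeps a promise is also the pattern of the reduction from detecting automorphisms to isomorphism of rigid graphs~\cite{KST}.

Our second step is a Frattini argument, a tool used algorithmically by Kantor and Luks~\cite{KL}.
It rests on Kantor's algorithms for Sylow subgroups~\cite{Kan85,Kan90} and on a lemma of Wielandt~\cite{Wie}.
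Choosing only among equivalent options is the principle behind logics with symmetric choice~\cite{LSwsc}.
Goenka and Thakkar~\cite{GT} describe Sylow subgroups of the \emph{symmetric} group by colorings of pairs in order to define canonical forms with modular counting quantifiers.
The passage from complete invariants to canonical forms is due to Gurevich~\cite{Gur97}.

\subparagraph{Structure of this Paper.}
Section~\ref{sec:groups} shows that the automorphism groups can be assumed to be known, and Section~\ref{sec:normal} constructs the nilpotent normal form.
Section~\ref{sec:graphs} passes from structures to graphs and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:logic}.
Section~\ref{sec:properties} proves Theorem~\ref{thm:properties}.

\section{Preliminaries}

All groups, graphs, and structures are finite, and graphs are simple and undirected.
We write $[k]$ for $\{1,\dots,k\}$.

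\subparagraph{Groups}
Permutations act on the right.
For $\Gamma\le\Sym(\Omega)$ and $u\in\Omega$, we write $u^\Gamma$ for the orbit and $\Gamma_u$ for the stabilizer of $u$.
The orbits of $\Gamma$ on $\Omega^2$ are its \emph{$2$-orbits}.
The normalizer of a subgroup $P$ in $\Gamma$ is $N_\Gamma(P)$.
A group is nilpotent if and only if all its Sylow subgroups are normal.
Direct products of nilpotent groups are nilpotent.

Algorithms represent permutation groups by generating sets.
Orders, orbits, and pointwise stabilizers can be computed in deterministic polynomial time, and solvability and nilpotency can be tested.
Moreover, every generating set can be replaced by one of size at most $|\Omega|^2$, which we always do (see~\cite{FHL,Ser}).
We need one deeper result, whose proof uses the classification of finite simple groups.

\begin{theorem}[Kantor~\cite{Kan85,Kan90}]\label{thm:kantor}
Given generators of $\Gamma\le\Sym(\Omega)$ and a prime $p$, one can compute generators of a Sylow $p$-subgroup $P$ of $\Gamma$ and of $N_\Gamma(P)$ in deterministic polynomial time.
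\end{theorem}

\subparagraph{Relational Structures}
A \emph{structure} $\cH=(H,R_1,\dots,R_k)$ consists of a nonempty universe $H$ and relations $R_i\subseteq H^{r_i}$ with $r_i\ge1$.
Its \emph{signature} $(r_1,\dots,r_k)$ is part of the input, written in unary, and the relations are given as lists of tuples.
Isomorphic structures have the same signature, and isomorphisms respect the order of the relations.

We write $(\cH,R)$ for the expansion of $\cH$ by a further relation $R$.
For $u_1,\dots,u_j\in H$, not necessarily distinct, $(\cH,u_1,\dots,u_j)$ is the expansion by the unary relations $\{u_1\},\dots,\{u_j\}$ in this order.
Its automorphism group is the pointwise stabilizer of $u_1,\dots,u_j$ in $\Aut(\cH)$.
So if $\cH$ is equipped, we can equip $(\cH,u_1,\dots,u_j)$ in polynomial time.

\subparagraph{Canonization and Logics}
A \emph{complete invariant} for a class of inputs maps them to strings of polynomial length, such that two inputs receive the same string if and only if they are isomorphic.
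Equipped structures count as isomorphic if the underlying structures are, whatever the generating sets.
To \emph{canonize} means to compute for each $\cH$ an isomorphic copy with universe $[|H|]$, such that isomorphic structures have equal copies.

Following~\cite{Gur88}, a \emph{logic} has a decidable set of sentences for each signature and an isomorphism-invariant satisfaction relation.
We also require an algorithm that turns each sentence into a polynomially clocked Turing machine recognizing its models.
The logic \emph{captures \PTime{} on a class} $\mathcal K$ if every isomorphism-closed property in \PTime{} agrees on~$\mathcal K$ with some sentence.

\section{Obtaining the Automorphism Groups}\label{sec:groups}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:equip}
Given an oracle that decides isomorphism of equipped structures, one can compute automorphism groups and decide isomorphism of arbitrary structures in deterministic polynomial time.
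All structures passed to the oracle are correctly equipped.
\end{theorem}

Both lemmas below assume this oracle.
We first turn its answers into isomorphisms.

\begin{lemma}\label{lem:search}
Given isomorphic equipped structures $\cA$ and $\cB$, one can find an isomorphism from $\cA$ to $\cB$ in polynomial time.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_n$ be the elements of $\cA$.
Suppose we have found $b_1,\dots,b_{i-1}$ such that $(\cA,a_1,\dots,a_{i-1})\cong(\cB,b_1,\dots,b_{i-1})$.
Then some $b_i$ satisfies $(\cA,a_1,\dots,a_i)\cong(\cB,b_1,\dots,b_i)$.
We find it by trying all elements of $\cB$, where we equip the queries by computing pointwise stabilizers.
In the end, $a_i\mapsto b_i$ is an isomorphism.
\end{proof}

The next lemma is the step that avoids the circularity.

\begin{lemma}\label{lem:ascend}
Given a structure $\cH$, an element $b\in H$, and generators of $\Aut(\cH,b)$, one can compute generators of $\Aut(\cH)$ in polynomial time.
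\end{lemma}
\begin{proof}
Let $\Gamma:=\Aut(\cH)$ and $\Delta:=\Gamma_b$, so $\Delta$ is the given group.
For $u,v\in H$ consider
\[
\cA_u:=(\cH,b,u)\qquad\text{and}\qquad \cB_v:=(\cH,v,b).
\]
We have $\Aut(\cA_u)=\Delta_u$ and $\Aut(\cB_v)=\Delta_v$.
Hence we can equip both structures.
The isomorphisms from $\cA_u$ to $\cB_v$ are exactly the $g\in\Gamma$ with $b^g=v$ and $u^g=b$.

We call the oracle for all pairs $(u,v)$.
If $v$ occurs in a pair with a positive answer, we use Lemma~\ref{lem:search} to find some $g_v\in\Gamma$ with $b^{g_v}=v$.
This happens for every $v\in b^\Gamma$.
Indeed, if $v=b^g$ with $g\in\Gamma$, then $g$ is an isomorphism from $\cA_u$ to $\cB_v$ for $u:=b^{g^{-1}}$.

Every $g\in\Gamma$ satisfies $gg_v^{-1}\in\Delta$ for $v:=b^g$.
Therefore $\Delta$ and the elements $g_v$ generate~$\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equip}]
Let $H=\{b_1,\dots,b_n\}$ and $\cH_i:=(\cH,b_1,\dots,b_i)$.
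The group $\Aut(\cH_n)$ is trivial.
For $i=n,\dots,1$, Lemma~\ref{lem:ascend} computes $\Aut(\cH_{i-1})$ from $\Aut(\cH_i)$.
After $n$ applications we know $\Aut(\cH_0)=\Aut(\cH)$.
To decide whether two structures are isomorphic, we equip both in this way and call the oracle once more.
\end{proof}

\section{A Nilpotent Normal Form for Structures}\label{sec:normal}

We now show that an equipped structure can be expanded to one with a nilpotent automorphism group.
No oracle is used in this section.

\begin{theorem}\label{thm:normal}
There is a deterministic polynomial-time algorithm that maps every equipped structure $\cH$ to an equipped structure $\cH^*$ with the following properties.
\begin{enumerate}
\item $\cH^*$ is an expansion of $\cH$ by at most $|H|\log_2|H|$ relations of arity $4$.
\item $\Aut(\cH^*)$ is nilpotent.
\item If $\cH_1\cong\cH_2$, then $\cH_1^*\cong\cH_2^*$, regardless of the given generating sets.
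\end{enumerate}
\end{theorem}

\subsection{Encoding Sylow Subgroups}

\begin{definition}[Orbit Relation and $2$-Closure]
Let $P\le\Sym(\Omega)$.
The \emph{orbit relation} of $P$ is
\[
E_P:=\{(u,v,u^h,v^h)\mid u,v\in\Omega,\ h\in P\}\subseteq\Omega^4.
\]
The \emph{$2$-closure} $P^{(2)}$ is the group of all permutations of $\Omega$ that map every $2$-orbit of $P$ to itself.
\end{definition}

The relation $E_P$ records the partition into $2$-orbits without naming its parts.
It can be computed from generators of $P$ in polynomial time.
For every bijection $g$ from $\Omega$ onto another set we have
\begin{equation}\label{eq:conj}
(E_P)^g=E_{g^{-1}Pg}.
\end{equation}
The next lemma is classical, and we include a proof for completeness.

\begin{lemma}[Wielandt~\cite{Wie}]\label{lem:closure}
If $P\le\Sym(\Omega)$ is a $p$-group, then $P^{(2)}$ is a $p$-group.
\end{lemma}
\begin{proof}
Let $\ell\ne p$ be a prime and let $g\in P^{(2)}$ satisfy $g^\ell=1$.
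By Cauchy's theorem it suffices to show that $g=1$.
We use induction on $|\Omega|$.
The permutation $g$ maps every orbit of $P$ to itself, and its restriction lies in the $2$-closure of the restriction of $P$.
So we can assume that $P$ is transitive and $|\Omega|>1$.

Let $z$ be a central element of $P$ of order $p$.
Its fixed points form a proper $P$-invariant subset of $\Omega$, so there are none.
The relation $\{(u,u^z)\mid u\in\Omega\}$ is $P$-invariant and hence a union of $2$-orbits.
Thus $g$ preserves it, which means that $g$ commutes with~$z$.
Consequently, both $P$ and $g$ act on the set of cycles of $z$.

For all $u,v\in\Omega$ there is an $h\in P$ with $(u,v)^g=(u,v)^h$.
So the permutation that $g$ induces on the cycles lies in the $2$-closure of the group that $P$ induces on them.
By induction, $g$ maps every cycle of $z$ to itself.
Since $g$ commutes with $z$, it acts on each cycle as a power of $z$.
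Hence $g^p=1$, and together with $g^\ell=1$ this gives $g=1$.
\end{proof}

\begin{lemma}\label{lem:normalizer}
Let $\Gamma=\Aut(\cH)$ and let $P$ be a Sylow $p$-subgroup of $\Gamma$.
Then $\Aut(\cH,E_P)=N_\Gamma(P)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:conj}, every element of $N_\Gamma(P)$ preserves $E_P$.
Conversely, let $g\in\Gamma$ preserve $E_P$ and set $Q:=g^{-1}Pg$.
Then $E_Q=E_P$, so $Q$ has the same $2$-orbits as $P$.
Thus $P$ and $Q$ are both contained in $\Gamma\cap P^{(2)}$, which is a $p$-subgroup of $\Gamma$ by Lemma~\ref{lem:closure}.
Since $P$ and $Q$ are Sylow subgroups, both are equal to it.
Hence $g\in N_\Gamma(P)$.
\end{proof}

\begin{lemma}\label{lem:choice}
For $i\in[2]$, let $P_i$ be a Sylow $p$-subgroup of $\Aut(\cH_i)$.
If $\cH_1\cong\cH_2$, then $(\cH_1,E_{P_1})\cong(\cH_2,E_{P_2})$.
\end{lemma}
\begin{proof}
Let $g$ be an isomorphism from $\cH_1$ to $\cH_2$.
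Then $g^{-1}P_1g$ is a Sylow $p$-subgroup of $\Aut(\cH_2)$.
By Sylow's theorem there is an $h\in\Aut(\cH_2)$ with $(gh)^{-1}P_1(gh)=P_2$.
The map $gh$ is an isomorphism from $\cH_1$ to $\cH_2$, and by~\eqref{eq:conj} it maps $E_{P_1}$ to $E_{P_2}$.
\end{proof}

\subsection{Computing the Normal Form}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $n:=|H|$.
The algorithm maintains a structure $\cA$ and generators of a group $\Gamma$, starting with $\cA:=\cH$ and $\Gamma:=\Aut(\cH)$.
It repeats the following round.
\begin{enumerate}
\item For each prime $p\le n$, compute a Sylow $p$-subgroup $P_p$ of $\Gamma$ and its normalizer by Theorem~\ref{thm:kantor}.
\item If $N_\Gamma(P_p)=\Gamma$ for all these primes, output $\cH^*:=\cA$, equipped with the generators of~$\Gamma$.
\item Otherwise, let $p$ be the least prime with $N_\Gamma(P_p)\ne\Gamma$.
Replace $\cA$ by $(\cA,E_{P_p})$ and $\Gamma$ by $N_\Gamma(P_p)$.
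\end{enumerate}
By Lemma~\ref{lem:normalizer}, the equality $\Gamma=\Aut(\cA)$ holds throughout.
Step~3 replaces $\Gamma$ by a proper subgroup, so it is executed at most $\log_2(n!)\le n\log_2n$ times.
Each execution adds at most $n^4$ tuples.
This proves Property~1 and the bound on the running time.
All prime divisors of $|\Gamma|$ are at most $n$.
So when the algorithm stops, all Sylow subgroups of $\Gamma$ are normal, which proves Property~2.

For Property~3, consider the runs on two isomorphic inputs.
We claim that their current structures are isomorphic at the start of every round.
If this holds for some round, then the two current groups are isomorphic.
Whether the Sylow $p$-subgroups are normal depends only on the isomorphism type of a group.
Hence either both runs stop, or both select the same prime.
In the latter case the new structures are isomorphic by Lemma~\ref{lem:choice}.
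\end{proof}

\subsection{The Limit of the Method}

The relations added above are selected by looking only at the permutation group $\Aut(\cH)$.
We show that no selection of this kind reaches a smaller class of groups that is closed under subgroups.
This subsection is not needed for the main results.

A \emph{selection rule} assigns to every permutation group $\Gamma\le\Sym(\Omega)$ a $\Gamma$-orbit $S(\Gamma)$ of finite sequences of relations on $\Omega$, such that $S(g^{-1}\Gamma g)=S(\Gamma)^g$ for every bijection $g$ with domain $\Omega$.

\begin{lemma}\label{lem:limit}
For every nilpotent group $N$ there is a structure $\cH$ such that $\Gamma:=\Aut(\cH)$ is nilpotent, contains a copy of $N$, and preserves every sequence in $S(\Gamma)$ for every selection rule~$S$.
\end{lemma}
\begin{proof}
Let $W$ be the direct product of the wreath products $P\wr\mathsf C_p$, where $p$ ranges over the prime divisors of $|N|$, the group $P$ is the Sylow $p$-subgroup of $N$, and $\mathsf C_p=\langle c\rangle$ is cyclic of order $p$.
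Then $W$ is nilpotent.
Let $\Gamma$ be its Frattini subgroup, the intersection of its maximal subgroups.
These are normal and of prime index, so $\Gamma$ contains the $p$-th power of every $p$-element.
For $x\in P$ we have $((x,1,\dots,1)c)^p=(x,\dots,x)$.
Hence $\Gamma$ contains a copy of $N$.

Let $W$ act on itself by right multiplication.
Let $\cH$ have universe $W$ and one binary relation for each $2$-orbit of $\Gamma$.
All point stabilizers of $\Gamma$ are trivial.
So an automorphism of $\cH$ that fixes one point fixes all points.
Every automorphism agrees with some element of $\Gamma$ on a given point, and thus $\Aut(\cH)=\Gamma$.

Since $W$ normalizes $\Gamma$, it acts on $S(\Gamma)$, and $\Gamma$ is transitive on this set.
Therefore $W=W_\sigma\Gamma$ for every $\sigma\in S(\Gamma)$.
If $W_\sigma$ were contained in a maximal subgroup, then so would be $W_\sigma\Gamma$.
Hence $W_\sigma=W$, and in particular $\Gamma$ preserves $\sigma$.
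\end{proof}

\section{Canonization of Arbitrary Structures}\label{sec:graphs}

It remains to replace structures by graphs without creating automorphisms and to combine the two steps.

\subsection{From Structures to Graphs}

The following encoding is standard.

\begin{lemma}\label{lem:encoding}
There is a polynomial-time map $\Gr$ from structures to graphs with the following properties.
\begin{enumerate}
\item The universe of $\cH$ is a set of vertices of $\Gr(\cH)$.
If $\cH_1$ and $\cH_2$ have the same signature, then restriction is a bijection from the isomorphisms $\Gr(\cH_1)\to\Gr(\cH_2)$ to the isomorphisms $\cH_1\to\cH_2$.
Its inverse is computable in polynomial time.
\item The isomorphism type of $\Gr(\cH)$ determines the sum of the arities of $\cH$.
\item Given a graph $X$ and a signature, one can decide in polynomial time whether $X\cong\Gr(\cH)$ for some $\cH$ of this signature, and compute such an $\cH$ if it exists.
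\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cH=(H,R_1,\dots,R_k)$ and $s:=r_1+\dots+r_k$.
We first build a colored graph.
The elements of $H$ are vertices of color $1$.
For all $i\in[k]$, $t\in R_i$, and $j\in[r_i]$, there is a vertex $(i,t,j)$ of color $1+r_1+\dots+r_{i-1}+j$.
It is adjacent to the $j$-th entry of $t$ and, if $j<r_i$, to $(i,t,j+1)$.
Two further vertices of colors $s+2$ and $s+3$ are adjacent to each other and to all other vertices.
This colored graph has minimum degree at least~$2$.
To obtain $\Gr(\cH)$, we attach a pendant path with $c$ edges to every vertex of color $c$ and then forget the colors.

Repeatedly deleting vertices of degree $1$ recovers the colored graph, and the lengths of the deleted paths recover its colors.
The largest color is $s+3$, which proves Property~2.

The vertices of colors $2,\dots,s+1$ induce one path for every tuple of every relation.
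The colors on such a path identify the relation and the positions, and the neighbors of color $1$ spell out the tuple.
So an isomorphism of the graphs restricts to an isomorphism of the structures and is determined by this restriction.
Conversely, every isomorphism of the structures extends to the graphs by acting on the tuples and the pendant paths.
This proves Property~1.

For Property~3, we read off colors, universe, and tuples as just described.
We then check that this identifies $X$ with the encoding of the resulting structure.
\end{proof}

By Property~1 we have $\Aut(\Gr(\cH))\cong\Aut(\cH)$, and we can equip $\Gr(\cH)$ whenever $\cH$ is equipped.
Combining this with Theorem~\ref{thm:normal} yields the following.

\begin{corollary}\label{cor:reduction}
From an equipped structure $\cH$ one can compute in polynomial time the equipped graph $\Gr(\cH^*)\in\cN$.
Two equipped structures $\cH_1$ and $\cH_2$ of the same signature are isomorphic if and only if $\Gr(\cH_1^*)\cong\Gr(\cH_2^*)$.
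\end{corollary}
\begin{proof}
If $\cH_1\cong\cH_2$, then $\cH_1^*\cong\cH_2^*$ by Theorem~\ref{thm:normal}, so the graphs are isomorphic.
Conversely, let the graphs be isomorphic.
By Property~2 of Lemma~\ref{lem:encoding}, both structures were expanded by the same number of relations of arity $4$.
So $\cH_1^*$ and $\cH_2^*$ have the same signature and are isomorphic by Property~1.
Dropping the added relations gives $\cH_1\cong\cH_2$.
\end{proof}

\subsection{Canonization Procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:reduction}, the oracle of Part~1 decides isomorphism of arbitrary equipped structures.
Part~1 thus follows from Theorem~\ref{thm:equip}.

For Part~2, let $f$ be the given complete invariant.
Comparing values of $f$ implements the oracle of Part~1, so we can equip every structure $\cH$.
Let $\inv(\cH)$ consist of the signature of $\cH$ and the value of $f$ on the equipped graph $\Gr(\cH^*)$.
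By Corollary~\ref{cor:reduction}, this is a complete invariant for all structures.

We now order the universe as in~\cite{Gur97}.
Having chosen $b_1,\dots,b_{i-1}$, we choose as $b_i$ a remaining element for which $\inv(\cH,b_1,\dots,b_i)$ is lexicographically minimal, breaking ties arbitrarily.
The output is the image of $\cH$ under $b_i\mapsto i$.

Let $b_1',\dots,b_n'$ be the elements chosen for an isomorphic structure $\cH'$.
We show by induction that $(\cH,b_1,\dots,b_i)\cong(\cH',b_1',\dots,b_i')$ for all $i$.
If this holds for $i-1$, then both runs minimize over the same set of strings in step $i$.
The minima are equal, and since $\inv$ is complete, the claim holds for $i$.
For $i=n$ the claim says that the two outputs are equal.
\end{proof}

\subsection{Logics for Polynomial Time}

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
Under the first assumption, Theorem~\ref{thm:main} canonizes all structures in polynomial time.
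Take the sentences of fixed-point logic over ordered structures and evaluate them on the canonical copy with its natural order.
This is a logic, and it captures \PTime{} by the Immerman--Vardi Theorem~\cite{Imm,Var}.

Under the second assumption, let $L$ capture \PTime{} on $\cN$, and fix a signature $\tau$.
By Theorem~\ref{thm:main} we can equip a $\tau$-structure $\cH$ in polynomial time, and hence we can compute $\Gr(\cH^*)$.
The sentences of the new logic are the graph sentences of $L$.
We declare that $\cH$ satisfies $\varphi$ if $\Gr(\cH^*)$ satisfies $\varphi$ in $L$.
This is isomorphism-invariant by Corollary~\ref{cor:reduction}, and a clocked machine for $\varphi$ is obtained by composition.

Let $\mathcal Q$ be an isomorphism-closed class of $\tau$-structures in \PTime{}.
Let $\mathcal Q'$ be the class of graphs isomorphic to $\Gr(\cA)$, where $\cA$ is any expansion of a member of $\mathcal Q$ by relations of arity $4$.
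By Lemma~\ref{lem:encoding}, the class $\mathcal Q'$ is in \PTime{}, and $\Gr(\cH^*)\in\mathcal Q'$ if and only if $\cH\in\mathcal Q$.
Some sentence of $L$ agrees with $\mathcal Q'$ on $\cN$.
Since $\Gr(\cH^*)\in\cN$, this sentence defines $\mathcal Q$ in the new logic.
\end{proof}

\section{Deciding Properties of Automorphism Groups}\label{sec:properties}

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
Fix a finite group $K\notin\cC$, which is necessarily nontrivial.
By Theorem~\ref{thm:main}, it suffices to decide isomorphism of two graphs $X,Y\in\cN$.
Take disjoint graphs $Z_k$ for $k\in K$, where $Z_1$ is a copy of $Y$ and all others are copies of $X$.
Let $\cH$ be the structure whose universe is the disjoint union of $K$ and the vertex sets of all $Z_k$.
Its relations are the unary relation $K$, the union of the edge relations, the relation $\{(k,v)\mid k\in K,\ v\in V(Z_k)\}$, and for every $s\in K$ the relation $\{(k,sk)\mid k\in K\}$.

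Every automorphism of $\cH$ acts on $K$ as a right multiplication.
If it maps $k$ to $k'$, then it maps $Z_k$ isomorphically onto $Z_{k'}$.

Suppose that $X\not\cong Y$.
Then every automorphism fixes $1\in K$ and hence all of $K$.
So $\Aut(\cH)$ is the direct product of the nilpotent groups $\Aut(Z_k)$ and belongs to $\cC$.
Now suppose that $X\cong Y$.
Then $\Aut(\cH)\cong\Aut(X)\wr K$ has $K$ both as a subgroup and as a quotient, so it does not belong to $\cC$.
Since $\Aut(\Gr(\cH))\cong\Aut(\cH)$, a single query on $\Gr(\cH)$ decides whether $X\cong Y$.

Conversely, an oracle for graph isomorphism yields generators of the automorphism group of a graph~\cite{Mat}.
Solvability and nilpotency of this group can then be tested in polynomial time.
\end{proof}

\section{Conclusion}

We reduced isomorphism testing and canonization of all finite structures to graphs with a known nilpotent automorphism group.
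A polynomial-time algorithm may therefore assume that its input has no other symmetries and that it has been told all of them.
The same holds for any attempt to obtain a logic for \PTime{} through polynomial-time canonization.
The abelian symmetries of the Cai--F\"urer--Immerman graphs~\cite{CFI} and the Heisenberg groups behind the lower bound for CPT~\cite{OAI} are both of the kind that remains.

Whether graph isomorphism reduces to the rigid case is still open.
By Lemma~\ref{lem:limit}, such a reduction cannot merely add relations selected from the automorphism group.
It has to use further information about the graph, or remove symmetries in another way, for example by passing to quotients.
Natural intermediate goals are reductions to groups of prime power order and to abelian groups.

\end{document}
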